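\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Edge universality of matrix models by Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the local eigenvalue statistics of a Hermitian
matrix model with a real analytic potential are described by the Airy kernel
near each square root edge of the Density of States. The proof uses two
explicit perturbations of the Airy kernel. By Cauchy's formula, one of them
nearly reproduces the weighted polynomials, and the other is nearly a weighted
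polynomial. No asymptotic formulas for orthogonal polynomials or their
recurrence coefficients are needed, and the number of intervals in the support
plays no role.
\end{abstract}

\section{Introduction}

On the scale of their mean spacing, the eigenvalues of a large random matrix
are expected to obey laws that do not depend on the details of the ensemble.
This property is called universality (see the surveys \cite{Ku,Lu16}). For
$n\times n$ matrices there is one law in the bulk of the spectrum, where the
spacing has order $n^{-1}$, and another at a generic edge, where it has order
$n^{-2/3}$.

We consider the edge for matrix models, that is, for Hermitian matrices with
the law
\begin{equation}\label{law}
Z_n^{-1}\exp\{-n\operatorname{Tr}V(M)\}\,dM .
\end{equation}
Here $dM$ is the Lebesgue measure, and the potential $V:\R\to\R$ is continuous
and satisfies
\begin{equation}\label{growth}
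\liminf_{|\lambda|\to\infty}V(\lambda)/\log|\lambda|>2 .
\end{equation}
The empirical distribution of the eigenvalues converges in probability to the
unique probability measure $N$ that minimizes
\begin{equation}\label{energy}
\int V(\lambda)\,m(d\lambda)-\iint\log|\lambda-\mu|\,m(d\lambda)\,m(d\mu),
\end{equation}
see \cite{BPS,Jo,ST}. The support $\sigma$ of $N$ is compact. For the
potentials considered below $N$ has a density $\rho$, the Density of States
(DOS).

For quadratic $V$ it was found in \cite{Fo,TW} that the rescaled correlation
functions at an endpoint of $\sigma$ tend to the determinants of the Airy
kernel
\begin{equation}\label{Airy}
\K(t,s)=\frac{\Ai(t)\Ai'(s)-\Ai'(t)\Ai(s)}{t-s}
=\int_0^\infty \Ai(t+x)\Ai(s+x)\,dx .
\end{equation}
Likewise, the hole probability $E_n(B)$, which is the probability that the set
$B$ contains no eigenvalue, tends after rescaling to a Fredholm determinant of
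$\K$. Edge universality is the assertion that these limits are the same for
every $V$ at an endpoint where $\rho$ vanishes like a square root.

Several proofs are known. The Riemann--Hilbert method \cite{BI,DKMVZ,DG} (see
\cite{Ku} for a short account) finds the asymptotics of the orthogonal
polynomials in the whole plane. It requires a local parametrix at each
endpoint, a global parametrix, which for several intervals involves theta
functions, and a small norm argument for a singular integral equation. Pastur
and Shcherbina \cite{PS} treated one interval and two symmetric intervals by
comparing the resolvent of a Jacobi matrix with that of the Airy operator.
Their input is the $1/n$-expansion of the recurrence coefficients from
\cite{APS}. For general $\beta$-ensembles there are proofs by rigidity and
Dyson Brownian motion \cite{BEY}, by random tridiagonal matrices \cite{KRV},
and by transport to the Gaussian case \cite{BFG,Be}, and there is a recent
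characterization of the limit by loop equations \cite{BH}. These methods need
substantial probabilistic estimates and a separate identification of the limit
with the determinants of (\ref{Airy}). Levin and Lubinsky \cite{LL} used
classical complex analysis to reduce edge universality to ratio asymptotics of
the kernel on the diagonal.

In this paper we prove the theorem of \cite{PS} from Cauchy's formula, the
maximum principle and classical formulas for the Airy function. The
correlation kernel of (\ref{law}) is the reproducing kernel of a space of
weighted polynomials. We write down two functions $k^+$ and $k^-$, both close
to the Airy kernel. One contour integral shows that $k^-$ almost reproduces
the space, and another shows that $k^+$ almost belongs to it. These two facts
determine the reproducing kernel. The errors are smaller than any power of
$n$, so the global estimates are allowed to lose powers of $n$. For this
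reason they take only a few lines and do not depend on the number of
intervals.

The scheme has the following predecessors. Comparing reproducing kernels in
$L^2$ to prove universality is an idea of Lubinsky \cite{Lu09}. Explicit local
kernels that reproduce up to a small error were used for Bergman kernels by
Berman, Berndtsson and Sj\"ostrand \cite{BBS}. Closest in spirit is the work
of Cronvall and Wennman \cite{CW} on edges of random normal matrices. They
also avoid orthogonal polynomials, by combining a Bernstein--Walsh bound and a
Paley--Wiener theorem with a construction of peaking polynomials. Our
conformal coordinate and our splitting of $\Ai$ into two solutions are those
of the Airy parametrix \cite{DKMVZ}. The weighted Bernstein--Walsh inequality,
the discretization of $N$, and Hermite's interpolation formula are standard in
approximation theory \cite{ST,Wa}. What appears to be new is the pair $k^\pm$
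of (\ref{kpm}) and the resulting short argument at the soft edge.

\section{Main Result}

We fix an endpoint $a_*$ of $\sigma$ and impose three conditions.

\medskip\noindent\textbf{Condition C1.} \textit{The set $\sigma$ is a finite
union of disjoint closed intervals of positive length.}

\medskip\noindent\textbf{Condition C2.} \textit{For some $\gamma>0$}
\begin{equation}\label{gamma}
\rho(\lambda)=\pi^{-1}\gamma^{3/2}|\lambda-a_*|^{1/2}(1+o(1)),
\qquad \lambda\to a_*,\quad\lambda\in\sigma ,
\end{equation}
\textit{and $\sigma$ is exactly the set of points of $\R$ at which the function}
\begin{equation}\label{u}
u(\lambda)=2\int\log|\lambda-\mu|\,\rho(\mu)\,d\mu-V(\lambda)
\end{equation}
\textit{takes its largest value.}

\medskip\noindent\textbf{Condition C3.} \textit{$V$ is real analytic on
$\sigma$. That is, on the real points of an open set $\mathbf D\subset\CC$
containing $\sigma$ it coincides with a function analytic in $\mathbf D$,
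which we also denote by $V$.}

\medskip
These conditions cover the ensembles of \cite{PS}. There one assumes in
addition that $V$ is locally H\"older, that $\sigma$ is one interval or, for
even $V$, two symmetric intervals, and that $\rho$ is positive inside $\sigma$
and has square root zeros at all the endpoints.

Let $K_n(\lambda,\mu)$ be the kernel of the orthogonal projection of $L^2(\R)$
onto the space of weighted polynomials
\begin{equation}\label{wp}
\{\,p\,e^{-nV/2}:\ \deg p\le n-1\,\}.
\end{equation}
It is real, symmetric and positive semidefinite. The correlation functions of
the eigenvalues and the hole probability of a Borel set $B$ are given by the
classical formulas \cite{Me}
\begin{equation}\label{det}
\mathcal R_{l,n}(\lambda_1,\dots,\lambda_l)
=\det\{K_n(\lambda_j,\lambda_k)\}_{j,k=1}^l,\qquad
E_n(B)=1+\sum_{l=1}^n\frac{(-1)^l}{l!}\int_{B^l}\mathcal R_{l,n}.
\end{equation}

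\begin{theorem}\label{thm}
Let $V$ be continuous and satisfy (\ref{growth}) and C1--C3. Take the upper
sign below if $a_*$ is a right-hand endpoint, and the lower sign if it is a
left-hand one. Then, uniformly for $(t,s)$ in compact subsets of $\R^2$,
\begin{equation}\label{kernel}
\lim_{n\to\infty}\frac1{\gamma n^{2/3}}\,
K_n\Big(a_*\pm\frac t{\gamma n^{2/3}},\,a_*\pm\frac s{\gamma n^{2/3}}\Big)
=\K(t,s).
\end{equation}
Hence for every $l\ge1$ we have locally uniformly, and therefore weakly,
\begin{equation}\label{corr}
(\gamma n^{2/3})^{-l}\,\mathcal R_{l,n}
\Big(a_*\pm\frac{t_1}{\gamma n^{2/3}},\dots,a_*\pm\frac{t_l}{\gamma n^{2/3}}\Big)
\longrightarrow\det\{\K(t_j,t_k)\}_{j,k=1}^l .
\end{equation}

Further, let $\Delta\subset\R$ be a Borel set bounded from the left. Choose
$d\in(0,\infty]$ so that $a_*\pm x\notin\sigma$ for all real $0<x\le d$, and
put
\[
\Delta_n=\{a_*\pm x:\ \gamma n^{2/3}x\in\Delta,\ x\le d\}.
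\]
Then
\begin{equation}\label{hole}
\lim_{n\to\infty}E_n(\Delta_n)=E(\Delta):=1+\sum_{l=1}^\infty\frac{(-1)^l}{l!}
\int_{\Delta^l}\det\{\K(t_j,t_k)\}_{j,k=1}^l\,dt_1\dots dt_l .
\end{equation}
\end{theorem}

The choices $l=1$ and $\Delta=(s,\infty)$ give the two best known special
cases.

\begin{corollary}
The rescaled mean density of eigenvalues near $a_*$, i.e., the left side of
(\ref{corr}) with $l=1$ and $t_1=s$, tends to $\int_s^\infty\Ai^2(x)\,dx$. If
$a_*=\max\sigma$, then the probability that the largest eigenvalue does not
exceed $a_*+s/(\gamma n^{2/3})$ tends to $E((s,\infty))$.
\end{corollary}

\noindent\textit{Remarks.} 1) If $a_*$ is an extreme point of $\sigma$, we can
take $d=\infty$. If $\Delta$ is bounded, the restriction $x\le d$ is void for
large $n$. In both cases $\Delta_n=a_*\pm\Delta/(\gamma n^{2/3})$, as in
\cite{PS}. For an inner endpoint and $\Delta\supset(s,\infty)$ the restriction
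is necessary, although it is not written in \cite{PS}. Without it $\Delta_n$
would contain a whole interval of $\sigma$, and $E_n(\Delta_n)$ would tend to
zero.

2) In \cite{PS} the DOS is written as $\rho=|PX|/2\pi$. Here
$X^2=a^2-\lambda^2$ for $\sigma=[-a,a]$, and
$X^2=(\lambda^2-a^2)(b^2-\lambda^2)$ for $\sigma=[-b,-a]\cup[a,b]$. In this
notation (\ref{gamma}) gives $\gamma=(2c^2\alpha)^{-1/3}$, where respectively
\[
\alpha=a,\quad c=\frac1{aP(a_*)}\qquad\text{and}\qquad
\alpha=\frac{b^2-a^2}{|a_*|},\quad c=\frac1{(b^2-a^2)P(a_*)} .
\]
This is the constant of \cite{PS} after two corrections. For one interval the
value of $c$ printed there is the mean of our values at $a$ and $-a$, which is
right when $P(a)=P(-a)$, for instance for even $V$. For two intervals the
printed $c$ has an extra factor $2$, while the limiting operators in the proof
in \cite{PS} correspond to the value above.

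\section{Proof of the Main Result}

After a translation and, if necessary, a reflection, $a_*=0$ is a right-hand
endpoint. Adding a constant to $V$ does not change $K_n$, so we may assume
that $\max u=0$. For $z\in\CC$ put $U(z)=\int\log|z-\mu|\,\rho(\mu)\,d\mu$.
Then
\begin{equation}\label{EL}
2U=V\ \text{ on }\sigma,\qquad 2U<V\ \text{ on }\R\setminus\sigma .
\end{equation}
Below $n$ is large, $C$ and $c$ are positive constants independent of $n$
that may change from line to line, and $\|\cdot\|$ is the norm of $L^2(\R)$.
Fractional powers have their principal values. The functions $\Re t^{1/2}$ and
$\Re t^{3/2}$ are continuous in $\CC$ and vanish on the negative axis. A
function is called analytic on a closed set if it is analytic in a
neighborhood of that set.

We use three lemmas, all proved in Section~\ref{aux}. The first provides the
usual coordinate at the edge.

\begin{lemma}\label{lem:map}
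The function $U$ is Lipschitz in $\CC$. There are $r>0$ and an injective
analytic map $\xi$ of a neighborhood of the disc $|\zeta|\le r$ into
$\mathbf D$, real for real $\zeta$, such that $\xi(0)=0$, $\xi'(0)=1/\gamma$,
and
\begin{equation}\label{xi}
\tfrac12\Re V(\xi(\zeta))-U(\xi(\zeta))=\tfrac23\Re\zeta^{3/2},
\qquad|\zeta|\le r .
\end{equation}
\end{lemma}

We keep the values of $\xi$ in the closed disc, and continue it affinely along
the real axis beyond $\pm r$ to an increasing $C^1$ diffeomorphism of $\R$.
Set
\[
R=rn^{2/3},\qquad z_n(t)=\xi(n^{-2/3}t),\qquad
W(t)=\exp\{-\tfrac23\Re t^{3/2}\}.
\]
Then (\ref{xi}) reads
\begin{equation}\label{W}
|e^{-nV(z)/2}|\,e^{nU(z)}=W(t),\qquad z=z_n(t),\quad|t|\le R .
\end{equation}
The map $\psi\mapsto(\psi\circ z_n)\sqrt{z_n'}$ is unitary in $L^2(\R)$. It
takes (\ref{wp}) to the space $\HH_n$ of the functions
\begin{equation}\label{Hn}
f(t)=p(z_n(t))\,e^{-nV(z_n(t))/2}\sqrt{z_n'(t)},\qquad\deg p\le n-1 .
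\end{equation}
The orthogonal projection $\Pi_n$ onto $\HH_n$ has the kernel
\[
\K_n(t,s)=K_n(z_n(t),z_n(s))\sqrt{z_n'(t)z_n'(s)} .
\]
Thus $\K_n(\cdot,s)\in\HH_n$, and $\int f(t)\K_n(t,s)\,dt=f(s)$ for
$f\in\HH_n$.

Formula (\ref{Hn}) continues $f$ analytically from $[-R,R]$ to the disc
$|t|\le R$. For any $F$ analytic on this disc we write
\[
[F]=\max_{|t|=R}|F(t)|/W(t),
\]
and we denote by $\chi F$ the function on $\R$ that equals $F$ on $[-R,R]$ and
zero elsewhere. The next lemma contains all that we need to know about
polynomials.

\begin{lemma}\label{lem:poly}
\textup{(i)} $[f]\le n^C\|f\|$ for all $f\in\HH_n$, and
$K_n(\lambda,\lambda)\le Cn\,e^{nu(\lambda)}$ for all $\lambda\in\R$.

\textup{(ii)} $\|\chi F-\Pi_n\chi F\|\le n^C[F]$ for every $F$ analytic on the
disc $|t|\le R$.
\end{lemma}

Now we introduce two perturbations of the Airy kernel, both entire in $t$:
\begin{equation}\label{kpm}
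k_s^\pm(t)=e^{\varepsilon(t-s)}\,\K(t\pm\delta,s\pm\delta),\qquad
\delta=R^{-1/4},\quad\varepsilon=\tfrac12R^{-3/4}.
\end{equation}
The shift gives a gain on the circle $|t|=R$ away from the negative axis, and
the exponential factor gives a gain near that axis. Together they give the
factor
\[
\eta=\exp\{-\tfrac12R^{1/4}\}
\]
on the whole circle. Note that $n^C\eta\to0$ for every $C$.

\begin{lemma}\label{lem:airy}
Fix $s_0<0$. The following bounds hold uniformly in $s_0\le s\le R/2$.

\textup{(i)} $\big|F(s)-\int_{-R}^RF(t)k_s^-(t)\,dt\big|\le n^C\eta\,[F]$ for
every $F$ analytic on the disc $|t|\le R$.

\textup{(ii)} $[k_s^+]\le C\eta$.

\textup{(iii)} $|k_s^\pm(t)|\le Ce^{-s}(1+|t|)^{-3/4}$ for all $t\in\R$.
\end{lemma}

We prove (\ref{kernel}) first. By parts (i) of Lemmas \ref{lem:poly} and
\ref{lem:airy}, the scalar product of any $f\in\HH_n$ with
$\K_n(\cdot,s)-\Pi_n\chi k_s^-$ has modulus at most $n^C\eta\|f\|$. This
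difference itself lies in $\HH_n$, so
\begin{equation}\label{minus}
\|\K_n(\cdot,s)-\Pi_n\chi k_s^-\|\le n^C\eta .
\end{equation}
By parts (ii) of the same lemmas,
\begin{equation}\label{plus}
\|\chi k_s^+-\Pi_n\chi k_s^+\|\le n^C\eta .
\end{equation}
Since $\Pi_n$ is a contraction, we conclude that
\begin{equation}\label{both}
\|\K_n(\cdot,s)-\chi k_s^+\|\le\|\chi k_s^--\chi k_s^+\|+n^C\eta .
\end{equation}

Let $s_n\to s\in\R$. By Lemma \ref{lem:airy}(iii) and dominated convergence,
both $\chi k_{s_n}^+$ and $\chi k_{s_n}^-$ tend to $\K(\cdot,s)$ in $L^2(\R)$.
By (\ref{both}), so does $\K_n(\cdot,s_n)$. If also $t_n\to t\in\R$, then
\begin{align*}
\K_n(t_n,s_n)&=\int\K_n(x,s_n)\K_n(x,t_n)\,dx
=\int_{-R}^Rk_{s_n}^+(x)k_{t_n}^-(x)\,dx+o(1)\\
&=k_{s_n}^+(t_n)+o(1)=\K(t,s)+o(1).
\end{align*}
The third equality is Lemma \ref{lem:airy}(i) with $F=k_{s_n}^+$, together
with (ii). Thus $\K_n\to\K$ uniformly on compact sets. On such sets we also
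have $z_n^{-1}(t/(\gamma n^{2/3}))\to t$ and $\gamma n^{2/3}z_n'(t)\to1$
uniformly, because $\xi'(0)=1/\gamma$. This proves (\ref{kernel}), and
(\ref{corr}) follows from (\ref{det}).

We turn to (\ref{hole}). For $L>0$ put $\Delta^L=\Delta\cap(-\infty,L]$ and
$\Delta_n^L=\Delta^L/(\gamma n^{2/3})$. By Hadamard's inequality, the
determinant of a positive semidefinite matrix lies between zero and the
product of its diagonal entries. As $\Delta^L$ is bounded, (\ref{kernel})
shows that the $l$th term of the series (\ref{det}) for $E_n(\Delta_n^L)$ has
modulus at most $C_L^l/l!$. Hence $E_n(\Delta_n^L)\to E(\Delta^L)$. The same
inequality and the integrability of $\K(t,t)$ over $\Delta$ give
$E(\Delta^L)\to E(\Delta)$ as $L\to\infty$. The probability that
$\Delta_n\setminus\Delta_n^L$ contains an eigenvalue is at most the mean
number of eigenvalues in it, so for large $n$
\[
0\le E_n(\Delta_n^L)-E_n(\Delta_n)
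\le\int_{L/(\gamma n^{2/3})}^{d}K_n(\lambda,\lambda)\,d\lambda .
\]
It remains to bound this integral by $Ce^{-2L}+o(1)$, with $C$ independent of
$L$.

By (\ref{minus}) and Lemma \ref{lem:airy}(iii),
\[
\K_n(s,s)=\|\K_n(\cdot,s)\|^2\le Ce^{-2s}+n^C\eta^2,\qquad0\le s\le R/2 .
\]
The substitution $\lambda=z_n(s)$ then shows that the points
$\lambda\le\xi(r/2)$ contribute at most $Ce^{-2L}+o(1)$. For
$\xi(r/2)\le\lambda\le d$ we have $u(\lambda)\le-c\log(2+\lambda)$, by
(\ref{EL}), (\ref{growth}) and the continuity of $u$. By Lemma
\ref{lem:poly}(i), these points contribute at most
$Cn\int_0^\infty(2+\lambda)^{-cn}d\lambda=o(1)$. This completes the proof of
Theorem \ref{thm}. \hfill$\square$

\section{Auxiliary results}\label{aux}

\noindent\textit{Proof of Lemma \ref{lem:map}.} We start from the classical
quadratic equation for $g(z)=\int(z-\mu)^{-1}N(d\mu)$ (cf.\ \cite{DKM}), and
recall its derivation. Let $v$ be real and smooth, with a bounded derivative.
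The value of (\ref{energy}) on the image of $N$ under
$\lambda\mapsto\lambda+\tau v(\lambda)$ is minimal at $\tau=0$.
Differentiation in $\tau$ gives
\[
\int V'(\lambda)v(\lambda)\,N(d\lambda)
=\iint\frac{v(\lambda)-v(\mu)}{\lambda-\mu}\,N(d\lambda)\,N(d\mu).
\]
By linearity we may take $v(\lambda)=(z-\lambda)^{-1}$ with
$z\in\mathbf D\setminus\R$. The right side is then $g^2(z)$. Hence the
function $h=V'/2-g$ satisfies in $\mathbf D\setminus\sigma$
\[
h^2(z)=q(z):=\frac{V'(z)^2}4-\int\frac{V'(z)-V'(\lambda)}{z-\lambda}\,N(d\lambda),
\]
where $q$ is analytic in all of $\mathbf D$ and real on the real axis. It
follows that $g$ is bounded near $\sigma$, and so in $\CC\setminus\sigma$. Off
the real axis $|\nabla U|=|g|$, and $U(\lambda+iy)\to U(\lambda)$ as $y\to0$
by monotone convergence. Thus $U$ is Lipschitz.

For almost every $\lambda\in\sigma$ we have
$\Im h(\lambda+i0)=\pi\rho(\lambda)$. As $q(\lambda)$ is real, this forces
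$q(\lambda)=-\pi^2\rho^2(\lambda)$ if $\rho(\lambda)>0$. By (\ref{gamma}),
$q(0)=0$ and $q'(0)=\gamma^3$. Therefore, in a small disc about $0$ slit along
the negative axis,
\[
h(z)=z^{1/2}h_1(z),\qquad\int_0^zh(w)\,dw=\tfrac23z^{3/2}h_2(z).
\]
Here $h_1$ and $h_2$ are analytic in the whole disc and real on the real axis,
and $h_1(0)=h_2(0)=\gamma^{3/2}$, the sign being fixed by
$\Im h(\lambda+i0)>0$. Put $\zeta(z)=z\,h_2(z)^{2/3}$, so that
$\zeta'(0)=\gamma$. In a smaller slit disc the functions
$\frac23\Re\zeta^{3/2}=\Re\int_0^zh$ and $\frac12\Re V-U$ have the same
gradient. They are continuous across the slit and vanish at $0$, so they
coincide. We take for $\xi$ the local inverse of $\zeta$. \hfill$\square$

\medskip

\noindent\textit{Proof of Lemma \ref{lem:poly}.} (i) Let $p\ne0$ and
$\deg p\le n-1$. The function $\log|p|-nU$ is subharmonic in
$\CC\setminus\sigma$ and tends to $-\infty$ at infinity. Hence $|p|e^{-nU}$
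takes its maximum $m$ over $\CC$ at a point $\lambda_0\in\sigma$. Since $U$ is
Lipschitz, $|p(z)|\le C|p(\lambda_0)|$ for $|z-\lambda_0|\le2/n$. Cauchy's
estimate gives $|p'(z)|\le Cn|p(\lambda_0)|$ for $|z-\lambda_0|\le1/n$, and so
$|p(z)|\ge|p(\lambda_0)|/2$ for $|z-\lambda_0|\le c/n$. By C1 and (\ref{EL}),
$|p|e^{-nV/2}=|p|e^{-nU}\ge cm$ on a subinterval of $\sigma$ of length $c/n$.
Integrating the square over this subinterval, we get
$m\le Cn^{1/2}\|pe^{-nV/2}\|$, that is,
\begin{equation}\label{BW}
|p(z)|\le Cn^{1/2}\,\|pe^{-nV/2}\|\,e^{nU(z)},\qquad z\in\CC .
\end{equation}
The first bound of (i) follows from (\ref{BW}), (\ref{W}) and (\ref{Hn}). For
the second, apply (\ref{BW}) at $z=\lambda$ to the weighted polynomial
$K_n(\cdot,\lambda)$, whose norm is $K_n(\lambda,\lambda)^{1/2}$.

(ii) For $j=1,\dots,n$ let $\mu_j$ be the smallest point with
$N((-\infty,\mu_j])=j/n$, and put $T(z)=\prod_{j=1}^n(z-\mu_j)$. The function
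\[
\nu(\mu)=\#\{j:\mu_j\le\mu\}-nN((-\infty,\mu])
\]
satisfies $|\nu|\le1$ and vanishes outside the convex hull of $\sigma$.
Integration by parts gives
\[
\big|\log|T(z)|-nU(z)\big|=\Big|\Re\int\frac{\nu(\mu)\,d\mu}{z-\mu}\Big|
\le C\log n,\qquad|\Im z|\ge1/n .
\]
Since $U$ is Lipschitz, the polynomials $T_\pm(z)=T(z\pm i/n)$ satisfy
\begin{equation}\label{T}
n^{-C}\le|T_\pm(z)|\,e^{-nU(z)}\le n^C,\qquad\pm\Im z\ge0 .
\end{equation}

Let $\Omega=\xi(\{|\zeta|<r\})$. Since $\xi$ is conformal and commutes with
complex conjugation, $\Omega\cap\R=(\xi(-r),\xi(r))$, and the curve
$\Gamma=\partial\Omega$ meets $\R$ only at $\xi(\pm r)$, at right angles. We
orient $\Gamma$ positively and denote its upper and lower halves by
$\Gamma_\pm$. Define $G$, analytic on $\overline\Omega$, by
\[
F(t)=G(z_n(t))\,e^{-nV(z_n(t))/2}\sqrt{z_n'(t)} .
\]
By (\ref{W}), $|G|\le Cn^{1/3}[F]\,e^{nU}$ on $\Gamma$. The following variant
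of Hermite's interpolation formula defines a polynomial of degree at most
$n-1$:
\[
p(\lambda)=\frac1{2\pi i}\sum_\pm\int_{\Gamma_\pm}
\frac{G(w)}{T_\pm(w)}\,\frac{T_\pm(w)-T_\pm(\lambda)}{w-\lambda}\,dw .
\]
Extend $G$ by zero outside $\overline\Omega$. For real $\lambda\notin\Gamma$,
Cauchy's formula gives
\[
G(\lambda)-p(\lambda)=\frac1{2\pi i}\sum_\pm\int_{\Gamma_\pm}
\frac{G(w)}{T_\pm(w)}\,\frac{T_\pm(\lambda)}{w-\lambda}\,dw .
\]
By (\ref{T}) and (\ref{EL}),
\[
|G(\lambda)-p(\lambda)|\,e^{-nV(\lambda)/2}
\le n^C[F]\int_\Gamma\frac{|dw|}{|w-\lambda|}.
\]
The last integral does not depend on $n$. It belongs to $L^2(\R)$, since it
has only logarithmic singularities at $\xi(\pm r)$ and is $O(1/|\lambda|)$ at
infinity. After the unitary change of variable $\lambda=z_n(t)$ we get
$\|\chi F-f\|\le n^C[F]$, where $f\in\HH_n$ is given by (\ref{Hn}). This
proves (ii). \hfill$\square$

\medskip

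\noindent\textit{Proof of Lemma \ref{lem:airy}.} We use the following facts
\cite[10.4.9, 10.4.10, 10.4.59--62]{AS}:
\begin{gather}
|\Ai(t)|+|\Ai'(t)|\le C(1+|t|)^{1/4}\,W(t),\qquad t\in\CC,\label{A1}\\
A_\pm(t):=\tfrac12\big(\Ai(t)\pm i\Bi(t)\big)
=e^{\pm\pi i/3}\Ai(e^{\mp2\pi i/3}t),\label{A2}\\
\Ai\Bi'-\Ai'\Bi=1/\pi.\label{A3}
\end{gather}
If $\pm\Im t\ge0$, then $W(e^{\mp2\pi i/3}t)=1/W(t)$. Hence
\begin{equation}\label{A4}
|A_\pm(t)|+|A_\pm'(t)|\le C(1+|t|)^{1/4}/W(t),\qquad\pm\Im t\ge0 .
\end{equation}
It also follows from (\ref{A1}) that
\begin{equation}\label{A5}
|\Ai(x)|+|\Ai'(x)|\le Ce^{-x},\qquad x\in\R .
\end{equation}

Let $t=Re^{i\theta}$ with $|\theta|\le\pi$, and put
$y=\cos(\theta/2)\in[0,1]$. The derivative of $\log W(t+x)$ in the real
variable $x$ is $-\Re(t+x)^{1/2}$. So both $\log W(t+\delta)-\log W(t)$ and
$\log W(t)-\log W(t-\delta)$ equal $-\delta\,\Re t^{1/2}+O(1)$. Moreover,
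\[
\varepsilon\,\Re t-\delta\,\Re t^{1/2}=R^{1/4}\big(y^2-\tfrac12-y\big)
\le-\tfrac12R^{1/4}.
\]
Since $e^{-\varepsilon s}\le C$, we obtain the main inequality
\begin{equation}\label{gain}
|e^{\varepsilon(t-s)}|\,
\max\Big\{\frac{W(t+\delta)}{W(t)},\ \frac{W(t)}{W(t-\delta)}\Big\}\le C\eta,
\qquad|t|=R .
\end{equation}
Note also that $|t-s|\ge R/2$ on this circle, and that $\Ai(s\pm\delta)$ and
$\Ai'(s\pm\delta)$ are bounded, by (\ref{A5}).

(i) Since $\Ai=A_++A_-$, we have $k_s^-(t)=(B_+(t)+B_-(t))/(t-s)$, where
\[
B_\pm(t)=e^{\varepsilon(t-s)}
\big(A_\pm(t-\delta)\Ai'(s-\delta)-A_\pm'(t-\delta)\Ai(s-\delta)\big).
\]
By (\ref{A3}), $B_+(s)=1/(2\pi i)$. Let $S_\pm$ be the upper and lower halves
of the circle $|t|=R$, both oriented from $-R$ to $R$. The function $Fk_s^-$
is analytic on the disc, so its integral over $[-R,R]$ equals its integral
over $S_-$. In the term with $B_+$ we then move the contour from $S_-$ to
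$S_+$, crossing the pole at $t=s$. This gives
\[
\int_{-R}^RF(t)k_s^-(t)\,dt
=F(s)+\sum_\pm\int_{S_\pm}\frac{F(t)B_\pm(t)}{t-s}\,dt .
\]
By (\ref{A4}) and (\ref{gain}), $|FB_\pm|\le CR^{1/4}\eta\,[F]$ on $S_\pm$.
The two integrals are therefore at most $CR^{1/4}\eta\,[F]$ in modulus.

(ii) By the first formula in (\ref{Airy}), (\ref{A1}) and (\ref{gain}), for
$|t|=R$ we have
\[
|k_s^+(t)|\le CR^{-3/4}|e^{\varepsilon(t-s)}|\,W(t+\delta)\le C\eta\,W(t).
\]

(iii) For $t\ge s_0-1$, the second formula in (\ref{Airy}) and (\ref{A5}) give
$|k_s^\pm(t)|\le Ce^{-s}e^{-(1-\varepsilon)t}$. This suffices, because
$\varepsilon\le1/2$. For $t<s_0-1$ we have $e^{\varepsilon(t-s)}\le1$,
$W(t\pm\delta)=1$ and $s-t\ge c(1+|t|)$. The bound then follows from the first
formula in (\ref{Airy}), (\ref{A1}) and (\ref{A5}). \hfill$\square$

\end{document}
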